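\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{Sharp Asymptotics in Shapiro's Problem\\ on Coverings of the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $f(t) = \sum c_n e^{int}$ runs monotonically $N$ times around the unit circle, then
$$ |c_0|^2 + |c_1|^2 + \dots + |c_N|^2 \geq \frac{3}{4(N+3)^3}.$$
H. S. Shapiro conjectured that this sum has a positive infimum $\delta_N$, and Sheil-Small proved this in 1985. We determine the size of the constant: $N^3 \delta_N$ converges to a positive limit, given by an extremal problem for autocorrelations on $[0,1]$. The corresponding problem is solved asymptotically in every $\ell^p$-norm. In particular, the smallest possible value of $|c_0| + \dots + |c_N|$ is $(1+o(1))/N$. The lower bound of order $N^{-3}$ extends to all convex curves.
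\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.}
For $N \geq 1$, let $\mathcal{F}_N$ be the set of functions
$$ f(t) = e^{i\theta(t)}, \qquad \theta:\mathbb{R} \rightarrow \mathbb{R}~\mbox{nondecreasing}, \qquad \theta(t+2\pi) = \theta(t) + 2\pi N.$$
These are the sense-preserving $N$-fold coverings of the circle together with their pointwise limits. We write $dm = dt/2\pi$ for the normalized measure on a period and
$$ c_n = \widehat{f}(n) = \int f(t) e^{-int}\, dm(t).$$
The real part of $f$ changes sign at most $2N$ times. Unless it vanishes identically, the Sturm-Hurwitz theorem therefore prevents the numbers $c_n + \overline{c_{-n}}$, $0 \leq n \leq N$, from all being zero. H. S. Shapiro conjectured that the negative frequencies can be dispensed with, and that the resulting statement is uniform in $f$.

\begin{quote}
\textbf{Shapiro's Conjecture.} For every $N \geq 1$,
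$$ \delta_N = \inf_{f \in \mathcal{F}_N} \left( |c_0|^2 + |c_1|^2 + \dots + |c_N|^2 \right) > 0.$$
\end{quote}
Neither end of the sum can be dropped, since $\mathcal{F}_N$ contains both $1$ and $e^{iNt}$. Hall \cite{hall1} proved the conjecture for $N=2$. Sheil-Small \cite{sheil} proved it for all $N$, with an arbitrary convex curve in place of the circle, by showing that $\sum_{n \geq 0} c_n z^n$ is constant or at most $N$-valent.

The case $N=1$ has been studied in depth because of its role in curvature estimates for minimal graphs, see \cite{duren}. Heinz \cite{heinz1} showed that $|c_{-1}|^2 + |c_1|^2$ is bounded below when $c_0 = 0$, and Hall \cite{hall2} found the best constant $27/(4\pi^2)$. The sharp one-sided estimate is as follows.

\begin{quote}
\textbf{Theorem} (Weitsman \cite{weitsman})\textbf{.} Every $f \in \mathcal{F}_1$ satisfies $|c_0| + |c_1| \geq 2/\pi$.
\end{quote}

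\subsection{Our result.}
These results leave open how large $\delta_N$ is. To the best of our knowledge, not even its order of magnitude has been determined. A natural competitor is the step function whose argument jumps by $2\pi N/(N+1)$ at $N+1$ equally spaced points. It visits the vertices of a regular polygon in \textit{clockwise} order. Its spectrum lies in $-1 + (N+1)\mathbb{Z}$, and
\begin{equation} \label{polygon}
c_0 = \dots = c_{N-1} = 0, \qquad |c_N| = \frac{N+1}{\pi N} \sin{\frac{\pi}{N+1}}.
\end{equation}
For $N=1$ this is Weitsman's extremal function, and in general it gives $\delta_N \leq N^{-2}$. We show that this example is asymptotically optimal for Weitsman's sum, but that it misses Shapiro's by a full power of $N$: the truth is $\delta_N \sim \kappa N^{-3}$. Our results are sharp, including the leading constants, as $N \rightarrow \infty$. We do not compute the exact value of $\delta_N$ for any fixed $N$.

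\subsection{Organization.} The results are stated in \S 2: Shapiro's constant in \S 2.1, two norms with explicit constants in \S 2.2, the general theorem in \S 2.3 and convex curves in \S 2.4. Related work is described in \S 2.5. In \S 3 we construct a weight that removes all frequencies above $N$ and deduce the non-asymptotic inequalities. The asymptotic formulas are proved in \S 4.

\section{Main Results}

\subsection{Shapiro's constant.} Let $\mathcal{U}$ be the set of nonnegative $U \in L^2(0,1)$ with $\|U\|_{L^2} \leq 1$. The autocorrelation of $U \in \mathcal{U}$ is
$$ \phi_U(x) = \int_0^{1-x} U(y) U(y+x)\, dy, \qquad 0 \leq x \leq 1.$$

\begin{theorem} \label{thm1} For all $N \geq 1$ and all $f \in \mathcal{F}_N$,
\begin{equation} \label{explicit}
\sum_{n=0}^{N} (n+2) |c_n| \geq \frac12 \qquad \mbox{and} \qquad \sum_{n=0}^{N} |c_n|^2 \geq \frac{3}{4(N+3)^3}.
\end{equation}
Moreover,
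$$ \lim_{N \rightarrow \infty} N^3 \delta_N = \kappa, \qquad \mbox{where} \quad \frac{1}{\kappa} = 4 \sup_{U \in \mathcal{U}} \int_0^1 x^2 \phi_U(x)^2\, dx.$$
\end{theorem}

\begin{quote} \textbf{Remarks.}
\begin{enumerate}
\item We know no closed form for $\kappa$. It satisfies $27/8 \leq \kappa \leq 15/2$, see \S 4.
\item Mollifying $\theta$ preserves the class $\mathcal{F}_N$ and changes each $c_n$ arbitrarily little. All infima in this paper may therefore be taken over smooth $\theta$.
\item Our asymptotically extremal functions are step functions with at most $N+1$ jumps, as in \eqref{polygon}. Their positions and heights are chosen so that the unavoidable error is spread over many frequencies.
\end{enumerate}
\end{quote}

\subsection{Two explicit constants.} For Weitsman's sum, and for the largest single coefficient, the limit can be written down.

\begin{theorem} \label{thm2} Let $a = 1.1996\dots$ be the positive solution of $a \tanh{a} = 1$. As $N \rightarrow \infty$,
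$$ \inf_{f \in \mathcal{F}_N} \sum_{n=0}^{N} |c_n| = \frac{1+o(1)}{N} \qquad \mbox{and} \qquad \inf_{f \in \mathcal{F}_N} \max_{0 \leq n \leq N} |c_n| = \frac{2a^2+o(1)}{N^2}.$$
\end{theorem}

Thus \eqref{polygon} minimizes the first quantity for $N=1$ and, to leading order, for $N \rightarrow \infty$. We do not know whether it does so for every $N$.

\subsection{The general case.} All three limits are instances of one formula.

\begin{theorem} \label{thm3} Let $1 \leq p \leq \infty$ and $1/p + 1/q = 1$. Then
$$ \lim_{N \rightarrow \infty} N^{2 - \frac1p} \inf_{f \in \mathcal{F}_N} \left\| (c_0, \dots, c_N) \right\|_{\ell^p} = \frac{1}{2K_q}, \qquad \mbox{where} \quad K_q = \sup_{U \in \mathcal{U}} \left\| x\, \phi_U(x) \right\|_{L^q(0,1)}.$$
\end{theorem}

Since $0 \leq \phi_U \leq 1$, we have $0 < K_q \leq 1$. The proof shows that the limit $1/(2K_q)$ is undershot by at most $O(N^{-1/3})$.

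\subsection{Convex curves.} Let $\Gamma$ be the boundary of a bounded convex domain. We place the origin inside $\Gamma$ and let $\varrho$ be the radial function. We say that $f$ \textit{traces $\Gamma$ $N$ times} if $f = \varrho(\theta) e^{i\theta}$ with $\theta$ as in the definition of $\mathcal{F}_N$. This is the setting of Sheil-Small's theorem, which now takes the following form.

\begin{theorem} \label{thm4} If $f$ traces $\Gamma$ $N$ times and $d = \dist(c_0, \Gamma)$, then
$$ \sum_{n=1}^{N} n |c_n| \geq \frac{d}{4} \qquad \mbox{and} \qquad \sum_{n=1}^{N} |c_n|^2 \geq \frac{3 d^2}{16 (N+1)^3}.$$
\end{theorem}

By Theorem \ref{thm1}, the exponent $3$ cannot be lowered even when $\Gamma$ is a circle.

\subsection{Related results.} For $N=1$, lower bounds for the derivative of a harmonic mapping were derived from its boundary behavior by Heinz \cite{heinz2}. Kalaj \cite{kalaj} did this for convex targets, with the constant $d/4$. The boundary positivity used in \S 3 is the mechanism behind those results and behind Sheil-Small's valence theorem. The leading constants require two further ingredients: the approximate symmetry in Lemma \ref{sym} and a matching construction.

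A geometric hypothesis is needed for any result of this type. Kovalev \& Yang \cite{kovalev} constructed embeddings of the circle into the plane for which any prescribed finite set of Fourier coefficients vanishes. For recent work on Heinz-type inequalities with $N=1$, see Bo\v{z}in \& Melentijevi\'c \cite{bozin}. Extremal problems for autocorrelations, such as the one defining $K_q$, go back to Boas \& Kac \cite{boas} and Garsia, Rodemich \& Rumsey \cite{garsia}.

\section{A Weight Lemma}
One proof of the Sturm-Hurwitz theorem multiplies a function by a trigonometric polynomial with the same sign changes. The integral of the product is positive and involves only low frequencies. We need a one-sided version of this device.

Suppose that $f$ traces $\Gamma$ $N$ times, and that $\Gamma$ and $\theta$ are smooth. Let $\nu(t)$ be the outer unit normal of $\Gamma$ at $f(t)$, so that $f' = i \nu |f'|$. Define
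$$ H(t) = 2 \int \frac{\re \big[\, \overline{\nu(t)}\, (f(t) - f(s)) \big]}{|e^{it} - e^{is}|^2}\, dm(s).$$
The numerator is nonnegative by convexity. It is also $O(|t-s|^2)$, so the integral converges.

\begin{lemma} \label{weight} There is a smooth periodic function $Q$ with
\begin{equation} \label{Q}
\int |Q|^2 dm = 1, \qquad \widehat{Q}(j) = 0 \quad \mbox{for}~j<0, \qquad \nu Q = e^{iNt}\, \overline{Q}.
\end{equation}
The numbers $w_n = \widehat{Q^2}(N-n)$ satisfy $|w_n| \leq 1$, and
\begin{equation} \label{main}
J := \int |Q|^2 H\, dm \leq 2 \sum_{n=1}^{N} n\, |c_n|\, |w_n|.
\end{equation}
\end{lemma}

\begin{proof} The construction of $Q$ is the usual Wiener-Hopf factorization. The normal winds $N$ times, so $e^{iNt}\, \overline{\nu} = e^{i \psi}$ with $\psi$ real, smooth and periodic. The function
$$ G(t) = i \widehat{\psi}(0) + 2i \sum_{k \geq 1} \widehat{\psi}(k) e^{ikt}$$
is smooth, extends holomorphically to the disk, and has $\im G = \psi$. A positive multiple $Q$ of $e^{G/2}$ satisfies \eqref{Q}, and clearly $|w_n| \leq 1$. It follows from \eqref{Q} that $|Q|^2\, \overline{\nu} = e^{-iNt} Q^2$. Since $Q^2$ has no negative frequencies,
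\begin{equation} \label{kill}
\int |Q|^2\, \overline{\nu}\, e^{int}\, dm = w_n \quad \mbox{for all}~n, \qquad w_n = 0 \quad \mbox{for}~n>N.
\end{equation}
Next, we have the identities
$$ \sum_{n \in \mathbb{Z}} n c_n e^{int} = -i f'(t) = \nu(t) |f'(t)|, \qquad
\sum_{n \in \mathbb{Z}} |n| c_n e^{int} = \int \frac{2f(t) - f(t+s) - f(t-s)}{|1-e^{is}|^2}\, dm(s).$$
The second one holds because $\int |1-e^{ins}|^2 |1-e^{is}|^{-2} dm(s) = |n|$. We add them, multiply by $\overline{\nu(t)}$ and take real parts to obtain
$$ 2 \re \Big[\, \overline{\nu(t)} \sum_{n \geq 1} n c_n e^{int} \Big] = |f'(t)| + H(t) \geq H(t).$$
Integrating against $|Q|^2 dm$ and using \eqref{kill} gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}] Approximate $\Gamma$ by smooth convex curves, so that the radial functions converge uniformly, and mollify $\theta$. The numbers $c_n$ and $d$ converge, so we may assume smoothness. Since $|e^{it} - e^{is}| \leq 2$,
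$$ H(t) \geq \frac12 \re \big[\, \overline{\nu(t)}\, (f(t) - c_0) \big] \geq \frac{d}{2},$$
because the real part is the distance from $c_0$ to a supporting line of $\Gamma$. Now \eqref{main} gives the first inequality. The second follows from Cauchy-Schwarz and $\sum_{n=1}^{N} n^2 \leq (N+1)^3/3$.
\end{proof}

From now on $\Gamma$ is the unit circle. Then $\nu = f$ and
\begin{equation} \label{H}
H(t) = \int \frac{|f(t) - f(s)|^2}{|e^{it} - e^{is}|^2}\, dm(s).
\end{equation}
If $c_0, \dots, c_N$ are small, the harmonic extension of $f$ resembles an antiholomorphic self-map of the disk that fixes the origin. The boundary Schwarz lemma then suggests that $H$ is at least about $1$. The next lemma confirms this.

\begin{lemma} \label{julia} Let $f \in \mathcal{F}_N$ be smooth and $A = |c_0| + \dots + |c_N|$. Then, for all $t$,
$$ H(t) \geq \frac{N+1}{N+2}\, (1 - 2A).$$
\end{lemma}

\begin{proof} Fix $t$ and let $g(s) = (f(t) - f(t+s))/(1-e^{is})$, so that $H(t) = \sum_k |\widehat{g}(k)|^2$. Summing the Fourier coefficients of $(1-e^{is}) g(s)$ from $0$ to $k$ gives
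$$ \widehat{g}(k) - \widehat{g}(-1) = f(t) - \sum_{n=0}^{k} c_n e^{int}.$$
For $0 \leq k \leq N$, the right-hand side has modulus at least $1-A$. Averaging over these $k$ and applying Cauchy-Schwarz,
$$ 1 - A \leq |\widehat{g}(-1)| + \frac{1}{N+1} \sum_{k=0}^{N} |\widehat{g}(k)| \leq \left( \frac{N+2}{N+1}\, H(t) \right)^{1/2}.$$
If $A \leq 1$, we square and use $(1-A)^2 \geq 1-2A$. If $A > 1$, the claim is trivial.
\end{proof}

\begin{proof}[Proof of \eqref{explicit}] We may assume that $\theta$ is smooth. Lemmas \ref{weight} and \ref{julia} give
$$ 1 \leq 2A + 2\, \frac{N+2}{N+1} \sum_{n=1}^{N} n |c_n| \leq 2 \sum_{n=0}^{N} (n+2) |c_n|.$$
The second inequality in \eqref{explicit} follows from Cauchy-Schwarz and $\sum_{n=0}^{N} (n+2)^2 \leq (N+3)^3/3$.
\end{proof}

\section{Proof of Theorem 3}
To obtain the correct constant we must improve on $|w_n| \leq 1$. The numbers $w_n$ come from the convolution of $\widehat{Q}$ with itself. If $f$ were constant, \eqref{Q} would give $|\widehat{Q}(j)| = |\widehat{Q}(N-j)|$, and the convolution would be dominated by an autocorrelation. The following lemma shows that a bound on $J$ suffices for this symmetry to hold after averaging.

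\begin{lemma} \label{sym} Let $f = e^{i\theta} \in \mathcal{F}_N$ with $\theta$ smooth, and let $Q$, $w_n$, $J$ be as in Lemma \ref{weight}. For an integer $L \geq 1$, set
$$ u_j = \Big( \frac{1}{2L+1} \sum_{|k| \leq L} |\widehat{Q}(j-k)|^2 \Big)^{1/2}, \qquad j \in \mathbb{Z}.$$
Then $\sum_j u_j^2 = 1$, $u_j^2 \leq 1/(2L+1)$, $u_j = 0$ for $j < -L$, and
$$ |w_n| \leq \sum_j u_j u_{N-n-j}, \qquad \sum_j (u_j - u_{j+1})^2 \leq \frac{2}{2L+1}, \qquad \sum_j (u_j - u_{N-j})^2 \leq \frac{4J}{2L+1}.$$
\end{lemma}

\begin{proof} The first three properties are immediate from \eqref{Q}. The bound on $w_n$ follows from Cauchy-Schwarz in $k$, applied to
$$ w_n = \sum_j \frac{1}{2L+1} \sum_{|k| \leq L} \widehat{Q}(j-k)\, \widehat{Q}(N-n-j+k).$$
The next bound is obtained by summing
$$ (u_j - u_{j+1})^2 \leq |u_j^2 - u_{j+1}^2| \leq \frac{|\widehat{Q}(j-L)|^2 + |\widehat{Q}(j+L+1)|^2}{2L+1}.$$
For the last one, let $\chi(t) = (2L+1)^{-1/2} \sum_{|k| \leq L} e^{ikt}$ and, for $v \in L^2(m)$, let
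$$ V_j v(s) = \int \chi(t-s)\, v(t)\, e^{-ijt}\, dm(t) = \frac{1}{\sqrt{2L+1}} \sum_{|k| \leq L} \widehat{v}(j-k) e^{-iks}.$$
Then $\|V_j Q\|_2 = u_j$. By \eqref{Q} we have $|\widehat{fQ}(j)| = |\widehat{Q}(N-j)|$, and hence $\|V_j(fQ)\|_2 = u_{N-j}$. Since $|f| = 1$,
$$ |u_{N-j} - u_j| \leq \| V_j(fQ) - f\, V_j Q \|_2.$$
The value of $V_j(fQ) - f\, V_j Q$ at $s$ is the $j$-th Fourier coefficient of $t \mapsto \chi(t-s) (f(t) - f(s)) Q(t)$. By Parseval,
$$ \sum_j (u_j - u_{N-j})^2 \leq \iint |\chi(t-s)|^2\, |f(t) - f(s)|^2\, |Q(t)|^2\, dm(s)\, dm(t).$$
We conclude with \eqref{H} and the estimate $|\chi(t-s)|^2 |e^{it} - e^{is}|^2 \leq 4/(2L+1)$.
\end{proof}

The construction uses two classical facts. For a measure $\mu$ on $\mathbb{R}/2\pi\mathbb{Z}$ we write $\widehat{\mu}(k) = \int e^{-ikt} d\mu$.

\begin{quote}
\textbf{Carath\'eodory's Theorem} \cite[Chapter 4]{grenander}\textbf{.} If the Toeplitz matrix $(\tau_{j-l})_{j,l=0}^{M}$ is positive semidefinite and singular, then there is a positive measure $\mu$, supported on at most $M$ points, with $\widehat{\mu}(k) = \tau_k$ for $|k| \leq M$.
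\end{quote}

\begin{quote}
\textbf{Erd\H{o}s-Tur\'an Inequality} \cite[Chapter 1]{montgomery}\textbf{.} There is an absolute constant $C$ such that, for every probability measure $\mu$, every arc $I$ and every $M \geq 1$,
$$ |\mu(I) - m(I)| \leq C \Big( \frac{1}{M} + \sum_{k=1}^{M} \frac{|\widehat{\mu}(k)|}{k} \Big).$$
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm3}] We abbreviate $c = (c_0, \dots, c_N)$ and note that $2 - 1/p = 1 + 1/q$. Implicit constants are independent of $N$ and $f$. There are three steps.
\begin{enumerate}
\item We bound $|w_n|$ by an autocorrelation. This gives the lower bound.
\item We turn a singular Toeplitz matrix into a step function. This gives the upper bound for $p < \infty$.
\item For $p = \infty$, we show that the quadratic error in this construction is still negligible.
\end{enumerate}

\medskip
\textit{Step 1.} Let $f = e^{i\theta} \in \mathcal{F}_N$ with $\theta$ smooth. We may assume that $\|c\|_{\ell^p} \leq N^{-1-1/q}/(2K_q)$, since otherwise there is nothing to prove. H\"older's inequality then gives $A = O(1/N)$. By Lemmas \ref{weight} and \ref{julia},
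\begin{equation} \label{J}
1 - O(1/N) \leq J \leq 2NA = O(1).
\end{equation}
Apply Lemma \ref{sym} with $L = \lceil N^{2/3} \rceil$ and put
$$ r_n = \sum_{j=-L}^{N+L-n} u_j u_{j+n}.$$
The product $u_j u_{N-n-j}$ vanishes unless $-L \leq j \leq N+L-n$. We replace $u_{N-n-j}$ by $u_{j+n}$ and estimate the difference by Cauchy-Schwarz, Lemma \ref{sym} and \eqref{J}. For $1 \leq n \leq N$, this gives
$$ |w_n| \leq r_n + O(L^{-1/2}).$$
In the same way,
$$ |r_n - r_{n+1}| \leq \sum_j u_j\, |u_{j+n} - u_{j+n+1}| + u_{N+L-n}\, u_{N+L} = O(L^{-1/2}).$$
Let $R = N+2L+1$ and define $U \in \mathcal{U}$ by
$$ U(y) = \sqrt{R}\, u_j \qquad \mbox{for} \quad \frac{j+L}{R} \leq y < \frac{j+L+1}{R}, \quad -L \leq j \leq N+L.$$
Then $\phi_U(n/R) = r_n$, and $\phi_U$ is linear between consecutive multiples of $1/R$. Therefore
$$ n |w_n| \leq R\, x\, \phi_U(x) + O(N L^{-1/2}) \qquad \mbox{for} \quad \frac{n}{R} \leq x < \frac{n+1}{R}, \quad 1 \leq n \leq N.$$
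These intervals are disjoint subsets of $[0,1]$ of length $1/R$. Taking the $L^q$-norm over their union yields
$$ \left\| (n w_n)_{n=1}^{N} \right\|_{\ell^q} \leq R^{1+1/q} \left( K_q + O(L^{-1/2}) \right) = N^{1+1/q} \left( K_q + O(N^{-1/3}) \right).$$
By \eqref{main}, \eqref{J} and H\"older's inequality,
$$ 1 - O(1/N) \leq 2\, \|c\|_{\ell^p}\, N^{1+1/q} \left( K_q + O(N^{-1/3}) \right),$$
which is the required lower bound.

\medskip
\textit{Step 2.} Fix a continuous $U \in \mathcal{U}$ with $\|U\|_{L^2} = 1$, and let $K = \|x \phi_U\|_{L^q} > 0$. Since $\|\phi_U - \phi_V\|_{\infty} \leq 2 \|U-V\|_{L^2}$ on $\mathcal{U}$, we can take $K$ arbitrarily close to $K_q$. Implicit constants may now depend on $U$.

Let $M = N+1$, and let $v \in \mathbb{R}^{M+1}$ be the unit vector in the direction of $(U(j/M))_{j=0}^{M}$. By uniform continuity,
$$ s_k := \sum_{j=0}^{M-k} v_j v_{j+k} = \phi_U(k/M) + o(1) \qquad \mbox{uniformly in}~1 \leq k \leq M.$$
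Choose $b_1, \dots, b_M \geq 0$ with $\|b\|_{\ell^p} = 1$ and
$$ \sum_{k=1}^{M} k\, b_k s_k = \left\| (k s_k)_{k=1}^{M} \right\|_{\ell^q} = (K + o(1)) M^{1+1/q}.$$
If $p = \infty$, we take $b_k = 1$ for all $k$. Put $b_0 = 0$, consider the real symmetric matrix
$$ B = \left( |j-l|\, b_{|j-l|} \right)_{j,l=0}^{M},$$
and denote its largest eigenvalue by $1/\lambda$. Since $\langle Bv, v \rangle = 2 \sum k b_k s_k$, we have
\begin{equation} \label{lambda}
0 < \lambda \leq \frac{1+o(1)}{2K M^{1+1/q}}.
\end{equation}
The Toeplitz matrix $\mathrm{Id} - \lambda B$ is positive semidefinite and singular. Carath\'eodory's theorem provides a probability measure
$$ \mu = \sum_{j=1}^{M} \alpha_j \delta_{t_j} \qquad \mbox{with} \qquad \widehat{\mu}(\pm k) = - \lambda k b_k \quad \mbox{for}~1 \leq k \leq M.$$
Here the points $t_j$ are distinct, and some of the $\alpha_j$ may be zero.

Let $\sigma$ be the $2\pi$-periodic function equal to $t - \pi$ on $[0, 2\pi)$, and define
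$$ \varepsilon(t) = \int \sigma(t-s)\, d\mu(s), \qquad f(t) = e^{i(\varepsilon(t) - t)}.$$
The function $\varepsilon(t) - t$ is constant between the points $t_j$ and jumps by $-2\pi \alpha_j$ at $t_j$. Adding $2\pi$ to each jump does not change $f$. The new jumps $2\pi(1-\alpha_j)$ are nonnegative, and their sum over a period is $2\pi(M-1) = 2\pi N$. Hence $f \in \mathcal{F}_N$.

We have $\widehat{\sigma}(0) = 0$ and $\widehat{\sigma}(k) = i/k$ for $k \neq 0$. Thus $i\, \widehat{\varepsilon}(k) = \lambda b_k$ for $1 \leq k \leq M$, and
\begin{equation} \label{coeff}
c_n = \lambda b_{n+1} + \widehat{\rho}(n+1) \quad \mbox{for}~0 \leq n \leq N, \qquad \mbox{where} \quad \rho = e^{i\varepsilon} - 1 - i \varepsilon.
\end{equation}
By H\"older's inequality and \eqref{lambda},
$$ \sum_{k=1}^{M} \frac{|\widehat{\mu}(k)|}{k} = \lambda \|b\|_{\ell^1} \leq \lambda M^{1/q} = O(1/M).$$
The Erd\H{o}s-Tur\'an inequality now gives $|\mu(I) - m(I)| = O(1/M)$ for all arcs $I$. The function $\varepsilon$ has mean zero, and its increment over $I = (s,t]$ is $2\pi(m(I) - \mu(I))$. Consequently,
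$$ \|\varepsilon\|_{\infty} = O(M^{-1}) \qquad \mbox{and} \qquad \|\rho\|_{\infty} = O(M^{-2}).$$
By Bessel's inequality, the vector $(\widehat{\rho}(k))_{k=1}^{M}$ has $\ell^2$-norm $O(M^{-2})$. Its $\ell^p$-norm is therefore $O(M^{-2})$ for $p \geq 2$ and $O(M^{-5/2 + 1/p})$ for $p \leq 2$. For every $p < \infty$ this is $o(M^{-2+1/p})$. Then \eqref{lambda} and \eqref{coeff} give
\begin{equation} \label{upper}
\|c\|_{\ell^p} \leq \frac{1+o(1)}{2K N^{1+1/q}},
\end{equation}
and we let $K$ tend to $K_q$.

\medskip
\textit{Step 3.} Let $p = \infty$, so that $B = (|j-l|)$ and $\lambda = O(M^{-2})$. To obtain \eqref{upper}, we have to show that $\widehat{\rho}(k) = o(M^{-2})$ uniformly for $1 \leq k \leq M$. We do this by comparing $\mu$ with the uniform probability measure $\mu_0$ on the grid $Z = \frac{2\pi}{M+1} \mathbb{Z}$.

By the Perron-Frobenius theorem, the top eigenvector $y$ of $B$ is positive and unique up to scaling. Since $B$ is invariant under $j \mapsto M-j$, we have $y_0 = y_M$. The polynomial $Y(t) = \sum_j y_j e^{ijt}$ satisfies
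$$ \int |Y|^2 d\mu = \langle (\mathrm{Id} - \lambda B) y, y \rangle = 0.$$
Hence $\int Y e^{-i(M+1)t} d\mu = 0$. Together with the last row of $y = \lambda B y$, this gives
$$ y_0\, \widehat{\mu}(M+1) = \lambda \sum_{j=1}^{M} (M+1-j) y_j \geq \lambda \sum_{j=1}^{M} (M-j) y_j = y_M - \lambda M y_0.$$
It follows that $\int (1 - \cos{(M+1)t})\, d\mu \leq \lambda M = O(1/M)$. By Cauchy-Schwarz,
\begin{equation} \label{grid}
\int \dist(t, Z)\, d\mu(t) = O(M^{-3/2}).
\end{equation}
Let $\mu_1$ be obtained from $\mu$ by moving every atom to a nearest point of $Z$. Let $\varepsilon_0$ and $\varepsilon_1$ be the convolutions of $\sigma$ with $\mu_0$ and $\mu_1$. The atoms move by $O(1/M)$, so both $\mu_0$ and $\mu_1$ differ from $m$ by $O(1/M)$ on every arc. Thus $\varepsilon_0$ and $\varepsilon_1$ are $O(1/M)$ uniformly. Translating $\sigma$ by $h$ changes it by $O(|h|)$ in $L^1$, so \eqref{grid} gives $\|\varepsilon - \varepsilon_1\|_1 = O(M^{-3/2})$. Interpolating between the two bounds,
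$$ \|\varepsilon - \varepsilon_1\|_2 = O(M^{-5/4}).$$

The function $D = \varepsilon_1 - \varepsilon_0$ is real and has mean zero. The sequence $k \widehat{D}(k) = i(\widehat{\mu_1}(k) - \widehat{\mu_0}(k))$ has period $M+1$ and vanishes at the multiples of $M+1$. Therefore
$$ \|D\|_2^2 = 2 \sum_{k=1}^{M} |\widehat{D}(k)|^2 \sum_{l \geq 0} \frac{k^2}{(k + l(M+1))^2} \leq 4 \sum_{k=1}^{M} |\widehat{D}(k)|^2.$$
For $1 \leq k \leq M$ we have $\widehat{D}(k) = \widehat{\varepsilon_1}(k)$ and $|\widehat{\varepsilon}(k)| = \lambda$. So $\|D\|_2 \leq 2 \|\varepsilon - \varepsilon_1\|_2 + 2 \lambda \sqrt{M}$, and altogether
$$ \|\varepsilon - \varepsilon_0\|_2 = O(M^{-5/4}).$$
The function $\rho_0 = e^{i \varepsilon_0} - 1 - i \varepsilon_0$ has period $2\pi/(M+1)$, so $\widehat{\rho_0}(k) = 0$ for $1 \leq k \leq M$. Since $|\rho - \rho_0| \leq \max(|\varepsilon|, |\varepsilon_0|)\, |\varepsilon - \varepsilon_0|$, we conclude that, for these $k$,
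$$ |\widehat{\rho}(k)| \leq \|\rho - \rho_0\|_1 = O(M^{-9/4}).$$
This proves \eqref{upper} for $p = \infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}] The inequalities \eqref{explicit} were proved in \S 3. The limit in Theorem \ref{thm1} is the case $p=2$ of Theorem \ref{thm3}, with $\kappa = 1/(4K_2^2)$. The choice $U = 1$ gives $K_2^2 \geq 1/30$, that is, $\kappa \leq 15/2$. For $U \in \mathcal{U}$ and real $\beta$ with $\|\beta\|_{L^2(0,1)} = 1$, Cauchy-Schwarz gives
\begin{align*}
2 \int_0^1 x \beta(x) \phi_U(x)\, dx &= \int_0^1\!\! \int_0^1 |x-y|\, \beta(|x-y|)\, U(x) U(y)\, dx\, dy \\
&\leq \Big( 2 \int_0^1 (1-x) x^2 \beta(x)^2\, dx \Big)^{1/2} \leq \sqrt{8/27},
\end{align*}
and so $\kappa \geq 27/8$.

For $p=1$ we need $K_{\infty}$. If $x \leq 1/2$, then $x \phi_U(x) \leq 1/2$ because $\phi_U \leq 1$. If $x > 1/2$, the intervals $[0,1-x]$ and $[x,1]$ are disjoint, so $\phi_U(x) \leq 1/2$. Equality holds when $U$ is the normalized indicator function of their union. Letting $x \rightarrow 1$ shows that $K_{\infty} = 1/2$.

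For $p = \infty$ we need $K_1$. We have
$$ 2 \int_0^1 x \phi_U(x)\, dx = \langle TU, U \rangle, \qquad \mbox{where} \quad TU(x) = \int_0^1 |x-y|\, U(y)\, dy.$$
Let $U_0(x) = \cosh{(a(2x-1))}$. Both $TU_0$ and $U_0/(2a^2)$ are symmetric about $1/2$ and have second derivative $2U_0$, so they differ by a constant. The sums of their values at $0$ and $1$ are $(\sinh{a})/a$ and $(\cosh{a})/a^2$, respectively, and these agree because $a \tanh{a} = 1$. Hence $U_0$ is a positive eigenfunction of $T$ with eigenvalue $1/(2a^2)$. The kernel is nonnegative and symmetric, so Schur's test shows that this eigenvalue is the norm of $T$. Therefore $2K_1 = 1/(2a^2)$.
\end{proof}

\end{document}
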